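\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\m}{(\varphi,\Gamma)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A Direct Proof of the Euler-Poincar\'e Formula and Duality
for $\m$-modules over the Robba Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Liu's theorem that the cohomology of a
$\m$-module over the Robba ring is finite dimensional and satisfies the
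Euler-Poincar\'e characteristic formula and Tate local duality. The Euler
characteristic is reduced to the index of a shift operator on Laurent
series, and duality then follows from the residue pairing. The proof uses
neither slope filtrations nor Galois representations.
\end{abstract}

\tableofcontents

\section*{Introduction}

Liu \cite{Liu} showed that Tate's theorems on the Galois cohomology of a
$p$-adic field remain true for all $\m$-modules over the Robba ring,
whether or not they come from Galois representations. The purpose of this
paper is to prove his result directly from the definition of a
$\m$-module.

We begin with the statement. Let $p$ be any prime, let $K/\Qp$ be a finite
extension, and let $\omega$ be the cyclotomic character of
$\Gamma=\Gal(K(\mu_{p^\infty})/K)$. Choose a finite subgroup
$\Delta\subset\Gamma$ and an element $\gamma\in\Gamma$ which topologically
generates $\Gamma/\Delta$. A prime will always denote $\Delta$-invariants.
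The cohomology $H^\bullet(D)$ of a $\m$-module $D$ over the Robba ring
$\calR_K$ is that of Herr's complex
\[
0\longrightarrow D'\stackrel{d_1}{\longrightarrow}D'\oplus D'
\stackrel{d_2}{\longrightarrow}D'\longrightarrow0,
\]
where $d_1(x)=((\gamma-1)x,(\varphi-1)x)$ and
$d_2(x,y)=(\varphi-1)x-(\gamma-1)y$. We write $D(\omega)$ for $D$ with its
$\Gamma$-action twisted by $\omega$. The following is
\cite[Theorem 0.2]{Liu}.

\begin{theorem}[Liu]\label{T:main}
For every $\m$-module $D$ over $\calR_K$, the following hold.
\begin{enumerate}
\item[(a)] Each $H^i(D)$ has finite dimension over $\Qp$, and
\[
\chi(D):=\sum_{i=0}^2(-1)^i\dim_{\Qp}H^i(D)=-[K:\Qp]\rank D.
\]
\item[(b)] One has $H^2(\calR_K(\omega))\cong\Qp$, and for $i=0,1,2$ the
cup product followed by evaluation is a perfect pairing
\[
H^i(D)\times H^{2-i}(D^\vee(\omega))\longrightarrow H^2(\calR_K(\omega)).
\]
\end{enumerate}
\end{theorem}

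Liu reduces this to the \'etale case, using Kedlaya's slope filtration
theorem, the cohomology of torsion $\m$-modules, and inductions on rank and
degree. In the \'etale case he passes to Galois cohomology through the
equivalences of Fontaine, Cherbonnier-Colmez and Kedlaya and the comparison
theorem of Herr, and applies Tate's theorems. The generalization to families
by Kedlaya, Pottharst and Xiao \cite{KPX} takes Theorem~\ref{T:main} as an
input. Later, Kedlaya and Liu \cite{KL} obtained the finiteness statement by
the Cartan-Serre method on closed annuli. Bellovin \cite{Bel} used that
method for pseudorigid families; she deduces the Euler characteristic by
deformation and follows Liu for duality. Finiteness and duality have also
been treated with six-functor formalisms, by Ansch\"utz, Le Bras and Mann
\cite{ALM} and by Mikami \cite{Mik}.

Our argument runs as follows. The cohomology can be computed on one closed
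annulus. There $\varphi-1$ has finite dimensional kernel, and its cokernel
is, up to finite dimensional spaces, the ``negative half'' of the kernel of
the operator $\psi$. In suitable coordinates, $\gamma-1$ on the kernel of
$\psi$ is a small perturbation of multiplication by $T$ on
$[K:\Qp]\rank D$ Laurent series in $T$. On the negative half of each series,
multiplication by $T$ is a shift of index $1$. This proves both assertions
of (a) at once. For (b), the residue pairing identifies the continuous dual
of one Herr complex with the $\psi$-version of the other, and by (a) the
linear forms that matter are automatically continuous.

Apart from the construction of $\calR_K$, we need only the open mapping and
Hahn-Banach theorems. There is no d\'evissage, and all $K$ and $p$ are
treated together. In particular, the comparison with Galois cohomology
\cite[Theorem 0.1]{Liu} is neither used nor reproved.

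Several of the ideas are borrowed. The closest model is Herr's proof
\cite{H98,H01} of Tate's theorems for $p$-torsion representations (see also
\cite{Col}), which obtains the Euler characteristic from the action of
$\gamma-1$ on a lattice in the kernel of $\psi$, and duality from residues.
The factorization that inverts $\gamma-1$ on the kernel of $\psi$ goes back
to Cherbonnier and Colmez \cite{CC}. Proposition~\ref{P:key}(1) and
Theorem~\ref{T:compare} are known in substance \cite{KPX,KL,Bel}, and we
include their proofs. Residue pairings over the Robba ring appear in
\cite{KPX}, and are used for duality in the Lubin-Tate setting in
\cite{SV,MSVW}. Taking the index of an operator on half of a space of Laurent
series is familiar from Toeplitz operators \cite[Chapter 6]{PS} and from
Robba's work on differential operators \cite{Rob}. What we have not found in
the literature is the index computation for arbitrary $D$, which consists of
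Proposition~\ref{P:key}(2) and the proof of Theorem~\ref{T:EP}.

\section{Preliminaries}

\subsection{$\m$-modules and annuli}\label{S:annuli}

In this section we fix notation. Let $\calR$ be the ring of Laurent series in
$T$ over $\Qp$ which converge on some annulus $0<v_p(T)\le r$. It carries
the operators given by $\varphi(T)=(1+T)^p-1$ and
$\sigma(T)=(1+T)^{\omega(\sigma)}-1$ for $\sigma\in\Gamma$. From the
construction of $\calR_K$ (see \cite[\S I.2]{Ber} or \cite[\S2.2]{KPX}) we
retain two facts.
\begin{enumerate}
\item[(R1)] The ring $\calR_K$ is a finite free \'etale $\calR$-algebra of
rank $[K(\mu_{p^\infty}):\Qp(\mu_{p^\infty})]$. Its actions of $\varphi$ and
$\Gamma$ extend those on $\calR$, and $\varphi$ takes $\calR$-bases to
$\calR$-bases.
\item[(R2)] As a ring, $\calR_K$ is a Robba ring with coefficients in a finite
unramified extension $K_0'$ of $\Qp$, and $\varphi$ acts on $K_0'$ as the
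absolute Frobenius. (This customary notation is the one exception to our
convention on primes.)
\end{enumerate}

A \emph{$\m$-module} is a finite free $\calR_K$-module $D$ with commuting
semilinear actions of $\varphi$ and $\Gamma$, such that $\varphi^*D\to D$ is
bijective and $\Gamma$ acts continuously. By (R1) we may regard $D$ as a free
$\calR$-module, of rank $d$ say, on which $\varphi$ still has an invertible
matrix. Fix an $\calR$-basis of $D$, and a set $A$ of representatives for
$\Zp^\times/\omega(\Gamma)$. Since $\#A=[K\cap\Qp(\mu_{p^\infty}):\Qp]$, we
have
\begin{equation}\label{E:count}
d\cdot\#A=[K:\Qp]\rank D.
\end{equation}

Continuity has its usual meaning \cite[\S2.2]{KPX}: for small $r$, the
matrices of all $\sigma\in\Gamma$ converge on $0<v_p(T)\le r$ and depend
continuously on $\sigma$ for the Fr\'echet topology.\footnote{Continuity for
the inductive limit topology of $\calR$ implies this, because $\Gamma$ is
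compact and the series in negative powers of $T$ form an inductive limit of
Banach spaces with compact injective transition maps.}
Fix such a rational number $r\le1$, so small that the matrix of $\varphi$ and
its inverse also converge on this annulus.

Let $I$ be an interval $[l,n]$ or $[l,\infty)$, where $0\le l\le n$ are
integers. We abbreviate $[n,n]$ to $[n]$. Let $\calR^I$ be the ring of
Laurent series which converge wherever $v_p(T)=rp^{-s}$ with $s\in I$, and
put $D^I=(\calR^I)^d$. The norm on $\calR^{[n]}$ is
\[
\Bigl|\sum_k a_kT^k\Bigr|_n=\max_k|a_k|\,p^{-kr/p^n},
\]
and the norm on $\calR^{[l,n]}=\calR^{[l]}\cap\calR^{[n]}$ is
$\max(|\cdot|_l,|\cdot|_n)$. Thus $D^{[l,n]}$ is a Banach space for the
maximum of the norms of the coordinates, $D^{[l,\infty)}$ is a Fr\'echet
space, and $D=\bigcup_lD^{[l,\infty)}$. The group $\Gamma$ acts on $D^I$, and
$\varphi$ maps $D^I$ to $D^{I+1}$.

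\begin{lemma}\label{L:small}
If $I$ is compact, the operator norm of $\sigma-1$ on $D^I$ tends to $0$ as
$\sigma\to1$ in $\Gamma$.
\end{lemma}
\begin{proof}
The series $u=\sigma(T)/T\in\Zp[[T]]$ tends to $1$ coefficientwise, hence in
$\calR^I$. Once $|u-1|<1$, we have $|u^k-1|\le|u-1|$ for all
$k\in\mathbb{Z}$, so $|\sigma f-f|\le|u-1|\,|f|$ for all $f\in\calR^I$.
Finally, the matrix of $\sigma$ tends to the identity.
\end{proof}

As $r\le1$, the annulus of $I+1$ is the full preimage of the annulus of $I$
under $T\mapsto(1+T)^p-1$. So $\calR^{I+1}$ is free over $\varphi(\calR^I)$
with basis $(1+T)^a$, $0\le a<p$. Since the matrix of $\varphi$ is
invertible, $\varphi$ is injective on $D^I$, and iteration gives topological
decompositions
\begin{equation}\label{E:dec}
D^{I+n}=\bigoplus_{a\in\Zp/p^n\Zp}(1+T)^a\varphi^n(D^I)\qquad(n\ge1).
\end{equation}
Define $\psi:D^{I+1}\to D^I$ by
$\psi\bigl(\sum_{a=0}^{p-1}(1+T)^a\varphi(x_a)\bigr)=x_0$. It is a left
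inverse of $\varphi$, and it commutes with $\Gamma$ and with restriction to
subintervals. Let $N^{I+1}$ be its kernel. Then $N^{I+n}$ is the sum of the
terms of \eqref{E:dec} in which $a$ is a unit.

\subsection{Index theory}

Here we collect the elementary facts about indices that we need; compare
\cite{Ser}. An \emph{operator} is a bounded linear map between Banach spaces
over $\Qp$. It is \emph{compact} if it is a norm limit of operators of finite
rank. An operator $u$ is \emph{Fredholm} if its kernel and cokernel are
finite dimensional, and then $\ind u=\dim\ker u-\dim\coker u$.

A \emph{polarization} of a Banach space $V$ is a topological decomposition
$V=V_+\oplus V_-$. An operator $u:V\to W$ between polarized spaces is
\emph{almost diagonal} if its components $V_+\to W_-$ and $V_-\to W_+$ are
compact. This property passes to sums, composites and norm limits. We denote
the components $V_\pm\to W_\pm$ by $u_\pm$.

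\begin{lemma}\label{L:fred}
Let $u:V\to W$ and $v:W\to Z$ be operators.
\begin{enumerate}
\item[(1)] If two of $u$, $v$, $vu$ are Fredholm, so is the third, and
$\ind vu=\ind v+\ind u$.
\item[(2)] If $u$ is Fredholm, it maps closed subspaces to closed subspaces.
\item[(3)] If $u$ is Fredholm and $k:V\to W$ is compact, then $u+k$ is
Fredholm of the same index.
\item[(4)] If $u$ is bijective and almost diagonal, then $u_-$ is Fredholm.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the kernel-cokernel exact sequence. For (2), let $U$
be a complement of the image of $u$. By the open mapping theorem,
$(V/\ker u)\oplus U\to W$ is a homeomorphism. A closed subspace of $V$ has
closed image in $V/\ker u$, because $\ker u$ is finite dimensional.

For (3), $\ker u$ has a closed complement by Hahn-Banach, so this
homeomorphism yields an operator $w:W\to V$ with $wu-1$ of finite rank. Both
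$wu$ and $w(u+k)$ differ from $1$ by a compact operator. Each is therefore
the sum of an invertible operator and one of finite rank, hence Fredholm of
index $0$. Now apply (1). In (4), the operator $u_+\oplus u_-$ is Fredholm
by (3).
\end{proof}

We polarize $D^{[n]}$ by letting $D^{[n]}_+$ consist of the vectors involving
only the powers $T^k$ with $k\ge0$, and $D^{[n]}_-$ of those involving only
$k<0$. Both projections have norm at most $1$, and
\begin{equation}\label{E:split}
D^{[n,n+1]}=D^{[n+1]}_+\oplus D^{[n]}_-.
\end{equation}

\begin{lemma}\label{L:diag}
Let $n\ge0$.
\begin{enumerate}
\item[(1)] The inclusions $D^{[n+1]}_+\to D^{[n]}_+$ and
$D^{[n]}_-\to D^{[n+1]}_-$ are compact.
\item[(2)] Matrices over $\calR^{[n]}$ and elements of $\Gamma$ act on
$D^{[n]}$ by almost diagonal operators, and $\varphi:D^{[n]}\to D^{[n+1]}$ is
almost diagonal.
\end{enumerate}
\end{lemma}
\begin{proof}
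Part (1) holds because $|T|_n<|T|_{n+1}$. The off-diagonal components of
multiplication by $T^k$ have finite rank, and Laurent polynomials are dense
in $\calR^{[n]}$; this settles the case of matrices. It remains to treat the
substitutions $T\mapsto\sigma(T)$ and $T\mapsto\varphi(T)$. Both take power
series to power series. Since $\sigma(T)^{-1}\in T^{-1}\Zp[[T]]$ and
$\varphi(T)^{-1}\in\Zp[[T^{-1}]]$, both take $T^{-k}$ to a series with
coefficients in $\Zp$, whose nonnegative part has norm at most $1$. As
$|T^{-k}|_n\to\infty$ for $k\to\infty$, the remaining off-diagonal component
is compact.
\end{proof}

\section{Cohomology of $\m$-modules}

\subsection{Herr complexes}

We will need Herr's construction for any equivariant map $f:X\to Y$ of
$\Qp[\Gamma]$-modules. Let $C(f)$ be the complex
\[
X'\stackrel{d_1}{\longrightarrow}X'\oplus Y'\stackrel{d_2}{\longrightarrow}Y',
\qquad d_1(x)=((\gamma-1)x,fx),\quad d_2(x,y)=fx-(\gamma-1)y,
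\]
in degrees $0,1,2$. Put $P=(\ker f)'$ and $Q=(\coker f)'$. Taking
$\Delta$-invariants is exact, so the cohomology of $C(f)$ is described by
\begin{equation}\label{E:H}
H^0=P^{\gamma=1},\qquad
0\to P/(\gamma-1)\to H^1\to Q^{\gamma=1}\to0,\qquad
H^2=Q/(\gamma-1).
\end{equation}
In particular, a morphism from one such $f$ to another which is bijective on
kernels and cokernels induces a quasi-isomorphism.

Write $C_\varphi(D)$ and $C_\psi(D)$ for the complexes attached to the
endomorphisms $\varphi-1$ and $\psi-1$ of $D$. The first is the complex of
the introduction. The cup product of two classes, one of which has degree
$0$, is given by the tensor product of cocycles. For two classes of degree
$1$ it is\footnote{In \cite[\S2.1]{Liu} the letters $\varphi$ and $\gamma$ are
interchanged in this formula, which corresponds to the other ordering of the
two summands in degree $1$.}
\[
(x,y)\cup(u,v)=y\otimes\varphi(u)-x\otimes\gamma(v).
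\]

\subsection{The kernel of $\psi$}

The next proposition contains the only estimate in the proof.

\begin{proposition}\label{P:key}
There is an $n_0\ge2$ such that the following hold for all $n\ge n_0$.
\begin{enumerate}
\item[(1)] The map $\gamma-1$ is bijective on $(N^{[n,\infty)})'$.
\item[(2)] The space $W=N^{[n]}$ has a $\Delta$-stable polarization for which
the inclusion $W\to D^{[n]}$ and the operator $\gamma-1:W'\to W'$ are almost
diagonal, and $(\gamma-1)_-:W'_-\to W'_-$ is Fredholm of index
$[K:\Qp]\rank D$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $I$ stand for either $[0]$ or $[0,1]$, so that $|T^{-1}|=p^r$ in
$\calR^I$. Put $\Gamma_n=\omega^{-1}(1+p^n\Zp)$. By Lemma~\ref{L:small} we can
choose $n_0\ge2$ such that $1+p^{n_0}\Zp\subset\omega(\Gamma)$ and
$\|\sigma-1\|<p^{-r}$ on both spaces $D^I$ for all $\sigma\in\Gamma_{n_0}$.

Let $n\ge n_0$. The torsion-free group $\Gamma_n$ embeds in the procyclic
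group $\Gamma/\Delta$; let $m$ be its index. Then $\gamma^m\in\Delta\tau$ for
a topological generator $\tau$ of $\Gamma_n$, and $\omega(\tau)=1+p^nb$ with
$b\in\Zp^\times$. For $a\in A$ and $x\in D^I$ we have
\[
(\tau-1)\bigl((1+T)^a\varphi^n(x)\bigr)=(1+T)^a\varphi^n(h_ax),
\qquad h_a=(1+T)^{ab}\tau-1.
\]
The operator $h_a$ factors as
\begin{equation}\label{E:factor}
h_a=abT(1+\epsilon_a),\qquad
\epsilon_a=\frac{(1+T)^{ab}-1-abT}{abT}+\frac{(1+T)^{ab}}{abT}(\tau-1).
\end{equation}
The first term of $\epsilon_a$ lies in $T\Zp[[T]]$, and the second has norm
at most $p^r\|\tau-1\|$. Hence $\|\epsilon_a\|<1$, and $h_a$ is bijective on
$D^I$.

We now pass from $\tau$ to $\gamma$. The products $\omega(\delta\gamma^j)a$,
for $\delta\in\Delta$, $0\le j<m$ and $a\in A$, form a system of
representatives of $(\Zp/p^n\Zp)^\times$. So \eqref{E:dec} gives an
isomorphism of Banach spaces
\[
\Theta:\bigoplus_{\delta,j,a}D^I\longrightarrow N^{I+n},\qquad
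(x_{\delta,j,a})\longmapsto\sum_{\delta,j,a}
\delta\gamma^j\bigl((1+T)^a\varphi^n(x_{\delta,j,a})\bigr).
\]
The group $\Delta$ acts by translating the index $\delta$, so its invariants
are the families independent of $\delta$. This identifies $(N^{I+n})'$ with
$\bigoplus_{a\in A}(D^I)^m$, and $\gamma-1$ with $\bigoplus_aL(h_a)$, where
\[
L(h)(x_0,\dots,x_{m-1})=
(hx_{m-1}+x_{m-1}-x_0,\ x_0-x_1,\ \dots,\ x_{m-2}-x_{m-1}).
\]
For any endomorphism $h$ of a vector space, the diagonal embedding and the
sum of the coordinates give isomorphisms
\begin{equation}\label{E:cyclic}
\ker h\cong\ker L(h),\qquad \coker L(h)\cong\coker h.
\end{equation}

It follows that $\gamma-1$ is bijective on $(N^{[k]})'$ and on
$(N^{[k,k+1]})'$ for every $k\ge n_0$. An element of $(N^{[n,\infty)})'$ is
the same as a family of elements of $(N^{[k,k+1]})'$, $k\ge n$, which agree on
the common boundary circles. This proves (1).

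For (2), take $I=[0]$ and transport the polarization of $\bigoplus D^{[0]}$
to $W$ by $\Theta$. It is $\Delta$-stable. By Lemma~\ref{L:diag}(2), the map
$\Theta$ is almost diagonal as a map into $D^{[n]}$, and so are the operators
$L(h_a)$. Since multiplication by $T$ preserves $D^{[0]}_+$, formula
\eqref{E:factor} gives
\[
(h_a)_-=ab\,T_-\,(1+(\epsilon_a)_-).
\]
The last factor is invertible. On each coordinate the shift $T_-$ kills
$T^{-1}$ and sends $T^{-k-1}$ to $T^{-k}$ for $k\ge1$, so it is surjective
with kernel of dimension $d$. By \eqref{E:cyclic}, the operator
$(\gamma-1)_-=\bigoplus_aL((h_a)_-)$ is Fredholm of index $d\cdot\#A$. We
conclude by \eqref{E:count}.
\end{proof}

\subsection{Comparison theorem}

In this section we replace the Robba ring by a closed annulus. For
$n\ge n_0$, set
\begin{align*}
C_n(D)&=C\bigl(\varphi-1:D^{[n-1,\infty)}\to D^{[n,\infty)}\bigr),\\
B_n(D)&=C\bigl(\varphi-1:D^{[n-1,n]}\to D^{[n]}\bigr).
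\end{align*}
In the second line, $\varphi$ is applied after restriction to $[n-1]$. Since
$-\psi(\varphi-1)=\psi-1$, there is a morphism
$\Psi:C_\varphi(D)\to C_\psi(D)$ given in degrees $0,1,2$ by $1$,
$1\oplus(-\psi)$ and $-\psi$.

\begin{theorem}\label{T:compare}
For $n\ge n_0$, the morphisms
\[
B_n(D)\longleftarrow C_n(D)\longrightarrow C_\varphi(D)
\stackrel{\Psi}{\longrightarrow}C_\psi(D)
\]
are quasi-isomorphisms.
\end{theorem}
\begin{proof}
We start with the two arrows on the right. For $k\ge n_0$, the formulas for
$\Psi$ define a surjection from $C_k(D)$ to the complex $C_{\psi,k}$ attached
to the endomorphism $\psi-1$ of $D^{[k-1,\infty)}$. Its kernel is the
two-term complex given by $1-\gamma$ on $(N^{[k,\infty)})'$, which is acyclic
by Proposition~\ref{P:key}(1). Taking the direct limit over $k$, we see that
$\Psi$ is a quasi-isomorphism.

Next consider the restriction $D^{[k-1,\infty)}\to D^{[k,\infty)}$ and the map
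$\psi$ in the opposite direction. Their composite in either order is the
endomorphism $\psi$, which is the identity on the kernel and cokernel of
$\psi-1$. Hence $C_{\psi,k}\to C_{\psi,k+1}$ is a quasi-isomorphism. The same
then holds for $C_k(D)\to C_{k+1}(D)$ and, in the limit, for
$C_n(D)\to C_\varphi(D)$.

For the left arrow, put $X=D^{[n-1,n]}$, $Y=D^{[n]}$ and
$f=\varphi-1:X\to Y$. It suffices to show that $f$ induces a bijection
\[
X/D^{[n-1,\infty)}\longrightarrow Y/D^{[n,\infty)}.
\]
Suppose that $x\in X$ and $f(x)\in D^{[n,\infty)}$. If $x\in D^{[n-1,k]}$,
then the Laurent series $x=\varphi(x)-f(x)$ also lies in $D^{[n,k+1]}$. By
induction $x\in D^{[n-1,\infty)}$, which proves injectivity.

For surjectivity, note that $Y_+\subset X$ and $Y_-\subset D^{[n,\infty)}$.
The restriction of $\varphi$ to $Y_+$ is compact by Lemma~\ref{L:diag}(1). So
the endomorphism $y_++y_-\mapsto f(y_+)-y_-$ of $Y$ differs from $-1$ by a
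compact operator, and its image is closed of finite codimension by
Lemma~\ref{L:fred}. The subspace $f(X)+D^{[n,\infty)}$ contains this image,
and is therefore closed. It is also dense, since it contains the vectors of
Laurent polynomials. Thus it equals $Y$.
\end{proof}

\section{Main Theorems}

\subsection{Euler-Poincar\'e characteristic formula}

We can now prove part (a) of Theorem~\ref{T:main}.

\begin{theorem}\label{T:EP}
The spaces $H^i(D)$ are finite dimensional, and $\chi(D)=-[K:\Qp]\rank D$.
\end{theorem}
\begin{proof}
Fix $n\ge n_0$. By Theorem~\ref{T:compare} we may compute with $C(f)$, where
$f=\varphi-1$ maps $X=D^{[n-1,n]}$ to $Y=D^{[n]}$. Polarize $W=N^{[n]}$ as in
Proposition~\ref{P:key}(2). The operator
\[
u:D^{[n-1]}\oplus W\longrightarrow Y,\qquad u(x,w)=\varphi(x)+w,
\]
is bijective by \eqref{E:dec} and is almost diagonal. Hence $u_-$ is
Fredholm by Lemma~\ref{L:fred}(4). Now consider
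\[
F:X\oplus W_-\longrightarrow Y,\qquad F(x,w)=f(x)+w.
\]
By \eqref{E:split}, its source is $Y_+\oplus(D^{[n-1]}_-\oplus W_-)$. By
Lemma~\ref{L:diag}(1), the term $\varphi$ of $f$ is compact on $Y_+$, and the
term $-1$ is compact on $D^{[n-1]}_-$. So $F$ differs from $(-1)\oplus u_-$
by a compact operator, and is Fredholm.

Consequently $\ker f$ is finite dimensional, $f(X)$ is closed by
Lemma~\ref{L:fred}(2), and the natural map from $W_-$ to the Banach space
$Y/f(X)$ is Fredholm. This map is $\Delta$-equivariant. In the notation of
\eqref{E:H}, we find that $P$ is finite dimensional and that the natural map
$q:W'_-\to Q$ is Fredholm.

The map $W'\to Q$ commutes with $\gamma$. The difference
\[
(\gamma-1)\circ q-q\circ(\gamma-1)_-:W'_-\longrightarrow Q
\]
therefore factors through the component $W'_-\to W'_+$ of $\gamma-1$, which
is compact. By parts (3) and (1) of Lemma~\ref{L:fred}, the operator
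$\gamma-1$ on $Q$ is Fredholm, with the same index $[K:\Qp]\rank D$ as
$(\gamma-1)_-$. On the finite dimensional space $P$ its index is $0$. By
\eqref{E:H}, the cohomology is finite dimensional and
\[
\chi(D)=\ind(\gamma-1\mid P)-\ind(\gamma-1\mid Q)=-[K:\Qp]\rank D.\qedhere
\]
\end{proof}

\subsection{Tate local duality theorem}

We turn to part (b). Put $E=D^\vee(\omega)$; everything proved so far applies
to $E$ as well. For $f\in\calR$, let $\Res(f)$ be the coefficient of $T^{-1}$
in $f/(1+T)$. For $x\in D$ and $y\in E$, define
\[
\langle x,y\rangle=\Tr_{\calR_K/\calR}(y(x))\in\calR,\qquad
\{x,y\}=\Res\langle x,y\rangle\in\Qp.
\]
We call a linear form on $E$ \emph{continuous} if it is continuous on each
Fr\'echet space $E^{[n,\infty)}$, and similarly for $E'$ and $E'\oplus E'$.

\begin{lemma}\label{L:res}
The residue has the following properties.
\begin{enumerate}
\item[(1)] The form $\Res\circ\Tr$ on $\calR_K(\omega)$ is invariant under
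$\varphi$ and $\Gamma$. Moreover, for $\sigma\in\Gamma$,
\[
\{\sigma x,\sigma y\}=\{x,y\},\qquad
\{x,\varphi y\}=\{\psi x,y\},\qquad
\{\varphi x,y\}=\{x,\psi y\}.
\]
\item[(2)] The map $w\mapsto\{w,\cdot\}$ is a bijection from $D'$ to the space
of continuous linear forms on $E'$, and likewise with $D$ and $E$ exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $\Res$ is the image of $\partial=(1+T)\,d/dT$, and $1/T$ spans
a complement. The relations $\partial\sigma=\omega(\sigma)\sigma\partial$ and
$\psi\partial=p\,\partial\psi$ show that $\sigma$ and $\psi$ preserve this
kernel. Also $\sigma(1/T)\in\omega(\sigma)^{-1}/T+\Zp[[T]]$, and
$\psi(1/T)=1/T$ because $1/T=\sum_{a=0}^{p-1}(1+T)^a\varphi(1/T)$. Using
$\psi\varphi=1$, we obtain
\[
\Res\circ\,\sigma=\omega(\sigma)^{-1}\Res,\qquad
\Res\circ\,\psi=\Res=\Res\circ\,\varphi.
\]
By (R1) the trace commutes with $\varphi$ and $\Gamma$. Hence
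$\langle\sigma x,\sigma y\rangle=\omega(\sigma)\sigma\langle x,y\rangle$ and
$\langle\varphi x,\varphi y\rangle=\varphi\langle x,y\rangle$. Expanding $x$
by \eqref{E:dec} gives $\psi\langle x,\varphi y\rangle=\langle\psi x,y\rangle$,
and symmetrically $\psi\langle\varphi x,y\rangle=\langle x,\psi y\rangle$.
This proves (1).

A continuous linear form $\lambda$ on $\calR$ is determined by the numbers
$b_k=\lambda(T^{-1-k})$. A sequence $(b_k)$ arises in this way exactly when
$(|b_kT^k|_n)_{k\ge0}$ is bounded for every $n$ and $(|b_kT^k|_n)_{k<0}$ is
bounded for some $n$. This says that $g=\sum b_kT^k$ belongs to $\calR$, and
then $\lambda(f)=\Res((1+T)gf)$. So $\Res$ identifies $\calR$ with its
continuous dual. The $\calR$-bilinear pairing $\langle\ ,\ \rangle$ is
perfect, because $\calR_K$ is \'etale over $\calR$. Using dual bases, we see
that $\{\ ,\ \}$ identifies each of $D$ and $E$ with the continuous dual of
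the other. Averaging over $\Delta$ gives (2).
\end{proof}

\begin{lemma}\label{L:auto}
Let $\lambda$ be any linear form on $E'$ such that $\lambda\circ d_2$ is
continuous. Then $\lambda=\{w,\cdot\}$ for a unique $w\in D'$.
\end{lemma}
\begin{proof}
For large $n$, the differential $d_2:C^1_n(E)\to C^2_n(E)$ is a continuous
map of Fr\'echet spaces. By Theorems~\ref{T:compare} and~\ref{T:EP}, its
image has a finite dimensional complement $U$. The surjection
$C^1_n(E)\oplus U\to C^2_n(E)$ is open by the open mapping theorem, and its
composite with $\lambda$ is continuous. So $\lambda$ is continuous on
$C^2_n(E)=(E^{[n,\infty)})'$, and Lemma~\ref{L:res}(2) applies.
\end{proof}

By Lemma~\ref{L:res}(1), the form $\Res\circ\Tr$ induces a map
$\rho:H^2(\calR_K(\omega))\to\Qp$.

\begin{theorem}\label{T:dual}
The map $\rho$ is an isomorphism, and for $i=0,1,2$ the cup product followed
by $\rho$ is a perfect pairing $H^i(D)\times H^{2-i}(E)\to\Qp$.
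\end{theorem}
\begin{proof}
By Lemma~\ref{L:res}(1), for $w\in D'$ and $u,v\in E'$ we have
\begin{equation}\label{E:adj}
\{w,d_2(u,v)\}=\{(\psi-1)w,u\}-\{(\gamma^{-1}-1)w,v\}.
\end{equation}

Take $i=0$. A linear form on $H^2(E)$ is a linear form $\lambda$ on $E'$ with
$\lambda\circ d_2=0$. By Lemma~\ref{L:auto} and \eqref{E:adj}, these forms
correspond bijectively to the elements $w\in D'$ fixed by $\psi$ and
$\gamma$. By Theorem~\ref{T:compare}, those are exactly the elements of
$H^0(D)$. So the pairing is perfect for $i=0$. Exchanging $D$ and $E$ gives
the case $i=2$.

Take $i=1$, and let $(x,y)$ be a cocycle of $C_\varphi(D)$ whose class is
orthogonal to $H^1(E)$. The continuous linear form
\[
(u,v)\longmapsto\{y,\varphi u\}-\{x,\gamma v\}
=\{\psi y,u\}-\{\gamma^{-1}x,v\}
\]
on $E'\oplus E'$ then vanishes on $\ker d_2$. By linear algebra it equals
$\lambda\circ d_2$ for some linear form $\lambda$ on $E'$, and
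$\lambda=\{w,\cdot\}$ by Lemma~\ref{L:auto}. Comparing with \eqref{E:adj}, we
get $\psi y=(\psi-1)w$ and $x=(1-\gamma)w$. Thus $\Psi(x,y)=(x,-\psi y)$ is
the coboundary of $-w$ in $C_\psi(D)$, and the class of $(x,y)$ is zero by
Theorem~\ref{T:compare}. So $H^1(D)$ injects into the dual of $H^1(E)$.
Exchanging $D$ and $E$ shows that these finite dimensional spaces have the
same dimension, and the pairing is perfect.

Finally, take $D=\calR_K$. The algebra $H^0(\calR_K)$ is finite dimensional,
so its elements are algebraic over $\Qp$. Differentiating a minimal
polynomial shows that an algebraic element of a Robba ring is constant. By
(R2) we get $H^0(\calR_K)=\Qp$. The case $i=0$ now says that $\rho$ is an
isomorphism.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\subsection{Generalized $\m$-modules}

Liu also states part (a) for modules with torsion \cite[Theorem 4.3]{Liu}. We
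had no need for them, but the extension is quick. A \emph{generalized
$\m$-module} is defined as in Section~\ref{S:annuli}, with ``finitely
presented'' in place of ``finite free''. Continuity means that, for small
$r$, the module descends with its structures to a finitely presented
$\calR^{[0,\infty)}$-module on which $\Gamma$ acts continuously. We use two
standard facts. The rings $\calR_K$ and $\calR^{[0,\infty)}$ are B\'ezout
domains \cite{Laz}, and a finitely presented $\calR^{[n,\infty)}$-module is
the inverse limit of its base changes to the rings $\calR^{[n,k]}$
\cite[\S3]{ST}.

\begin{corollary}
Theorem~\ref{T:EP} holds for generalized $\m$-modules.
\end{corollary}
\begin{proof}
The quotient of such a module by its torsion submodule $S$ is a free
$\m$-module. By the long exact sequence it suffices to show that $S$ has
finite dimensional cohomology and $\chi(S)=0$. Define $S^I$ by base change
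from a model of $S$ over $\calR^{[0,\infty)}$. For compact $I$ it is finite
dimensional, being killed by a nonzero function. Hence
$S^{[n,\infty)}=\prod_{k\ge n}S_k$, where $S_k$ is the finite dimensional part
supported on $rp^{-k-1}<v_p(T)\le rp^{-k}$.

For compact $I$, give $S^I$ the quotient norm from a presentation.
Lemma~\ref{L:small} holds for $S$ by finite dimensionality, and \eqref{E:dec}
holds because $\varphi^*S\cong S$. The proofs of Proposition~\ref{P:key}(1)
and of the assertions about the two right arrows in Theorem~\ref{T:compare}
use only these two properties and gluing. So $C_n(S)$ computes
$H^\bullet(S)$ for large $n$. The map defining this complex is
\[
\varphi-1:(x_k)_{k\ge n-1}\longmapsto(\varphi(x_{k-1})-x_k)_{k\ge n}.
\]
It is surjective, with kernel isomorphic to $S_{n-1}$. Now apply \eqref{E:H}.
\end{proof}

\end{document}
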